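# Ornstein–Uhlenbeck tree models: an exact criterion for microergodicity and a conjecture of Ho and Ané

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Ornstein–Uhlenbeck process observed at the tips of an ultrametric tree is a standard model for a trait under natural selection. For trees of bounded height, Ho and Ané (2013) gave a sufficient condition for its covariance parameters to be microergodic. They conjectured that microergodicity makes the restricted maximum likelihood (REML) estimator consistent and asymptotically normal. We give a necessary and sufficient condition, for bounded and unbounded height. It involves the shape of the tree as well as its node ages. We prove the conjecture for all trees of bounded height and express the optimal rate of convergence as an explicit function of the tree. Without a bound on the height, REML remains consistent whenever the parameters are microergodic, but its limit law can fail to be normal. The main tool is a correlation inequality for ultrametric covariance matrices. It yields a deviation bound for REML with absolute constants, valid on every ultrametric tree and over the whole parameter space.

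## 1. Introduction and overview of main results

### 1.1. Motivation

Comparative biologists measure the strength of selection on a trait by fitting an Ornstein–Uhlenbeck (OU) process along a phylogeny. A large sample does not guarantee success. With 3473 mammal species, Cooper and Purvis (2010) had little power to separate this model from Brownian motion (BM). Ho and Ané (2013) explained how this can happen: on some trees, even infinitely many tips do not determine the selection strength. Their work left two questions open. On which trees exactly can the parameters be recovered? On those trees, does the likelihood recover them, and how fast?

### 1.2. Tree structured autocorrelation

All trees are ultrametric, with $n\ge2$ tips and distances $d_{ij}>0$ between distinct tips. The *age* of a point is its distance to the tips below it, so the most recent common ancestor of $i$ and $j$ has age $a_{ij}=d_{ij}/2$. After multifurcations are resolved by edges of length zero, there are $N=n-1$ internal nodes $v$. Their ages $T_v$ range from $T_{\min}$ to the height $T$. The *clades at age $s$* are the classes of the relation $a_{ij}\le s$.

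The stationary OU model has parameter $\theta=(\mu,\gamma,\alpha)$ with $\gamma,\alpha>0$. The tip values have distribution

$$Y\sim\mathcal N(\mu\mathbf 1,\gamma V_\alpha),\qquad (V_\alpha)_{ij}=e^{-\alpha d_{ij}}.\tag{1}$$

We write $\sigma^2=2\alpha\gamma$, $f_0(\gamma,\alpha)=\gamma\alpha$, and $f_t(\gamma,\alpha)=\gamma(1-e^{-2\alpha t})$ for $t>0$.

A sequence of trees is *nested* if its $n$th member is spanned by the first $n$ tips of one infinite tree. Then $P_\theta$ denotes the law of all tip values. A function of $\theta$ is *microergodic* if parameters at which it differs give orthogonal laws. This is necessary for consistent estimation. The standing assumption of Ho and Ané is:

**(C)** The trees are nested and their heights are bounded by some $T^*$.

### 1.3. Main results and earlier work on tree models

Under (C), Ho and Ané (2013, Theorem 2.4) proved that $f_t$ is microergodic when $t$ is a limit point of the node ages. They also proved that $(\gamma,\alpha)$ is microergodic when $\sum_v(T_v-t)^2=\infty$ for every $t$, and showed by example that this condition is not necessary. They established asymptotic normality of REML for one family of symmetric trees. In their Section 4, they conjectured consistency and asymptotic normality whenever $(\gamma,\alpha)$ is microergodic.

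The closest later work is Ané, Ho and Roch (2017), on trees of growing height. They constructed a $\sqrt n$-consistent estimator of $(\gamma,\alpha)$ from selected contrasts, assuming that two separated bands of ages each contain a positive fraction of the nodes. That paper and Bartoszek and Sagitov (2015) also found phase transitions in the estimation of $\mu$.

We obtain the following results.

- Theorems 2.3 and 2.5 determine which laws $P_\theta$ are equivalent, on every nested sequence of trees.
- Theorem 3.1 is a finite-sample bound for REML on every tree. It implies that REML is consistent if and only if $(\gamma,\alpha)$ is microergodic, whatever the height.
- Corollary 3.5 proves the conjecture under (C). The optimal rate for $\alpha$ is $J^{-1/2}$, with $J$ defined in (5). The corollary also gives asymptotic normality of REML in the setting of Ané, Ho and Roch.
- Proposition 3.6 shows that asymptotic normality can fail if the height is unbounded. It also shows that ordinary maximum likelihood (ML) can be inconsistent under (C) when $(\gamma,\alpha)$ is microergodic.

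### 1.4. Related work in spatial statistics, and sources of the methods

The same questions arise under infill asymptotics. For exponential and Matérn covariances, see Ying (1991), Zhang (2004), Anderes (2010) and Pillai (2026). Castruccio (2026) treats stationary Euclidean fields whose spectral densities have power-law expansions. Those results rely on Euclidean structure that a general tree lacks.

We take from Ho and Ané the use of independent contrasts and the view of OU as a time-changed BM. Ané, Ho and Roch used electrical networks to study $\mu$. The sign pattern in Lemma A.1 is classical; see Dellacherie, Martínez and San Martín (2014). The passage from covering numbers to likelihood bounds follows a standard scheme [Birgé and Massart (1993), Wong and Shen (1995)]. The main new ingredient is the correlation inequality of Lemma A.2, which controls these covering numbers uniformly over trees.

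## 2. Microergodicity under hierarchical autocorrelation

### 2.1. Contrasts and equivalent Gaussian measures

Let $H=\{x\in\mathbb R^n:\sum_i x_i=0\}$ be the space of contrasts. We identify quadratic forms on $H$ with symmetric operators. For a bounded function $f$, put

$$E_s(x)=\sum_{B\text{ clade at age }s}\Big(\sum_{i\in B}x_i\Big)^2,\qquad Q[f]=\int_0^Tf(s)E_s\,ds,\qquad F_f(t)=\int_0^tf(s)\,ds.$$

Expanding the squares gives

$$Q[f](x)=-\sum_{i,j}x_ix_jF_f(a_{ij})\quad(x\in H),\qquad Q[f](e_i-e_j)=2F_f(a_{ij}).\tag{2}$$

Write $Q_\alpha$ and $F_\alpha$ when $f(s)=e^{-2\alpha s}$. The covariance of the contrasts is $\Sigma_\theta=\sigma^2Q_\alpha$, and $Q_0$ corresponds to BM. Since $Q_\alpha/F_\alpha(T)\to\mathrm{Id}$ as $\alpha\to\infty$, we set $Q_\infty=\mathrm{Id}$.

The eigenvalues of a form $X$ *relative to* a positive definite form $X'$ are the eigenvalues $\lambda_j$ of $X'^{-1}X$. We write $\|X\|_{X'}^2=\sum_j\lambda_j^2$, and $\|X\|$ for the Frobenius norm. For positive definite forms, let

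$$\delta^2(X,X')=\log\det\frac{X+X'}2-\frac12\log\det(XX')=\sum_j\psi(\log\lambda_j),\qquad\psi(x)=\log\cosh\frac x2.$$

The Hellinger affinity of $\mathcal N(0,X)$ and $\mathcal N(0,X')$ is $e^{-\delta^2/2}$. Sra (2016) proved that $\delta$ is a metric on positive definite matrices. Since $\psi(x)\asymp\min(x^2,|x|)$,

$$8\delta^2\le\sum_j\log^2\lambda_j\le C(\delta^2+\delta^4).\tag{3}$$

Here $C$ denotes a constant that may change from line to line, and $\asymp$ means comparison in both directions up to constants. Removing the scale gives a continuous pseudometric on $[0,\infty]$,

$$\bar\delta(\alpha,\alpha')=\min_{c>0}\delta(Q_\alpha,cQ_{\alpha'}).$$

A subscript $n$ refers to the tree with $n$ tips. The next lemma is proved in Appendix B.2.

**Lemma 2.1.** *Consider nested trees.*

(a) *Assume (C) or $\mu=\mu'$. Then $P_\theta\equiv P_{\theta'}$ if $\delta_n(\Sigma_\theta,\Sigma_{\theta'})$ is bounded, and $P_\theta\perp P_{\theta'}$ otherwise.*

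(b) *The sequence $\bar\delta_n(\alpha,\alpha')$ is nondecreasing. It is bounded if and only if $P_{(\mu,\gamma,\alpha)}\equiv P_{(\mu,\gamma',\alpha')}$ for some $\gamma'$.*

### 2.2. The information that a tree carries about $\alpha$

A *weight* is a positive continuous function on $[0,T]$. Given a reference weight $w$, set

$$A_h=Q[w]^{-1/2}Q[hw]Q[w]^{-1/2},\qquad\tilde A_h=A_h-N^{-1}(\operatorname{tr}A_h)\,\mathrm{Id}.$$

We write $A_s$ when $h(s)=s$. With $w=e^{-2\alpha s}$, the Fisher information for $\alpha$ in the contrasts, when the scale is unknown, is

$$I(\alpha)=2\|\tilde A_s\|^2=2\min_b\|A_s-b\,\mathrm{Id}\|^2.\tag{4}$$

Let $\kappa_1,\dots,\kappa_N$ be the eigenvalues of $Q_0$. By (2), they are the nonzero eigenvalues of the matrix $(-d_{ij}/2)$ after its rows and columns are centered. Define

$$J(t)=\sum_v(T_v-t)^2+\sum_{j=1}^N\min(|\kappa_j-t|,t)^2,\qquad J=\min_{t\ge0}J(t).\tag{5}$$

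The first sum is that of Ho and Ané. The second depends on the shape of the tree. Both vanish on a star of height $t$.

**Theorem 2.2.** *On every tree of height at most $T^*$, and for all $\alpha,\alpha'\in[0,\alpha^*]$,*

$$I(\alpha)\asymp J\qquad\text{and}\qquad\bar\delta^2(\alpha,\alpha')\asymp(\alpha-\alpha')^2J,$$

*with constants depending only on $T^*$ and $\alpha^*$.*

*Proof.* Take $w=e^{-2\alpha s}$ and $h=e^{-2(\alpha'-\alpha)s}$. The eigenvalues of $A_h$ lie in a fixed compact subset of $(0,\infty)$, so $\bar\delta^2(\alpha,\alpha')\asymp\|\tilde A_h\|^2$. The function $h$ is monotone with $|h'|\asymp|\alpha-\alpha'|$. Lemma A.3(a), applied in both directions, gives

$$\bar\delta^2(\alpha,\alpha')\asymp(\alpha-\alpha')^2I(\alpha).$$

The left side is symmetric, so $I(\alpha)\asymp I(0)$. The remaining estimate $I(0)\asymp J$ is proved in Appendix B.2. ∎

### 2.3. Microergodicity of $(\gamma,\alpha)$ on trees of bounded height

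Call a set $B$ of tips a *near-star of radius $t$* if there are real numbers $(r_i)_{i\in B}$ with

$$\sum_{i\in B}(r_i-t)^2+\frac14\sum_{i\ne j\in B}(d_{ij}-r_i-r_j)^2<\infty.\tag{6}$$

Consider the following conditions on the infinite tree.

**(D$_0$)** $\sum_vT_v^2<\infty$.

**(D$_t$)**, for $t>0$. At some age $u>t$ there are finitely many clades, and each is a near-star of radius $t$.

**Theorem 2.3.** *Under model (1) and condition (C), the following are equivalent:*

(i) *$(\gamma,\alpha)$ is not microergodic;*

(ii) *$J_n$ is bounded;*

(iii) *(D$_t$) holds for some $t\ge0$.*

*In that case $t$ is unique, and $P_\theta\equiv P_{\theta'}$ if and only if $f_t(\gamma,\alpha)=f_t(\gamma',\alpha')$.*

The geometric step is the following lemma, proved in Appendix B.2.

**Lemma 2.4.** *Under (C), $J_n(t)$ is bounded in $n$ if and only if (D$_t$) holds.*

*Proof of Theorem 2.3.* The function $J_n(t)$ is continuous in $t$ and tends to infinity with $t$. It is nondecreasing in $n$ by interlacing, fact (F1) of Appendix B.1. Its sublevel sets are therefore nested compact sets. So $J_n$ is bounded exactly when $J_n(t)$ is bounded for one fixed $t$, and Lemma 2.4 gives (ii)$\Leftrightarrow$(iii).

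Suppose $J_n\to\infty$. By Theorem 2.2 and Lemma 2.1, different values of $\alpha$ give orthogonal laws. So do different values of $\gamma$ with the same $\alpha$, because then $\delta_n^2=N\psi(\log(\gamma/\gamma'))$.

Suppose instead that $J_n(t)$ is bounded. The same two results show that, for every $\theta$ and $\alpha'$, some $\gamma'$ gives an equivalent law, whatever $\mu'$ is. The node ages converge to $t$, so $t$ is unique and $f_t$ is microergodic [Ho and Ané (2013), Theorem 2.4(a)]. Hence $\gamma'$ is the unique solution of $f_t(\gamma',\alpha')=f_t(\gamma,\alpha)$. ∎

No criterion based on node ages alone can be exact. The following two trees both have node ages $1-1/k$, $k\ge2$, so only (D$_1$) can hold.

The first is the caterpillar with $a_{ij}=1-1/\max(i,j)$. Letting $j\to\infty$ in (6) forces $r_i=1$ for every $i$. The second sum then diverges like $\sum_j1/j$, so $(\gamma,\alpha)$ is microergodic.

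For the second, list the integers $k\ge2$ that are not powers of $4$ as $k_0<k_1<\cdots$. Form a cherry (a clade of two tips) of age $1-1/k_j$ for each $j\ge0$. For $j\ge1$, join cherry $j$ to all earlier ones at age $1-4^{-j}$. With $r_i=1$, the sum (6) is at most $C(\sum_k k^{-2}+\sum_j j16^{-j})$. So $(\gamma,\alpha)$ is not microergodic.

### 2.4. Microergodicity on trees of unbounded height

**Theorem 2.5.** *Consider nested trees of unbounded height, and let $\theta\ne\theta'$. Then $P_\theta\equiv P_{\theta'}$ if and only if*

$$\mu=\mu',\qquad\gamma=\gamma',\qquad\sum_{i\ne j}e^{-2\min(\alpha,\alpha')d_{ij}}<\infty.$$

*Otherwise the two laws are orthogonal. In particular, $(\gamma,\alpha)$ is microergodic if and only if $\sum_{i\ne j}e^{-\beta d_{ij}}=\infty$ for every $\beta>0$.*

The proof is in Appendix B.2. On these trees, weak selection can be identifiable while all sufficiently large values of $\alpha$ give equivalent laws.

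## 3. Convergence of the REML estimator

### 3.1. A deviation bound on arbitrary trees

The REML estimator $\hat\Sigma=\hat cQ_{\hat\alpha}$ is any measurable global maximizer of the log-likelihood $\ell$ of the contrasts over

$$\mathcal M=\{cQ_\alpha:c>0,\ 0\le\alpha\le\infty\}.$$

It exists almost surely, because the profile likelihood is continuous on $[0,\infty]$. When $0<\hat\alpha<\infty$, it is the usual REML estimator and $\hat\gamma=\hat c/(2\hat\alpha)$. This event has probability tending to one whenever $\hat\alpha$ is consistent.

**Theorem 3.1.** *There is an absolute constant $C$ such that, for every tree, every $\theta$ and every $R\ge0$,*

$$P_\theta\{\delta(\hat\Sigma,\Sigma_\theta)\ge R\}\le Ce^{-R^2/5}.$$

*Moreover, $P_\theta\{\hat\alpha\ge\alpha'\}\le Ce^{-\bar\delta^2(\alpha,\alpha')/20}$ for $\alpha'>\alpha$. The same bound holds for $P_\theta\{\hat\alpha\le\alpha'\}$ when $0\le\alpha'<\alpha$.*

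The exponent has the best possible order. Indeed, any test between $\mathcal N(0,\Sigma_\theta)$ and the closest model with selection strength $\alpha'$ has total error at least half the squared affinity, that is, $\frac12e^{-\bar\delta^2(\alpha,\alpha')}$.

The tree enters the proof only through the next lemma, proved in Appendix B.3.

**Lemma 3.2.** *The following hold on every tree.*

(a) *If $[a,a']\subset[b,b']\subset[0,\infty]$, then $\bar\delta(a,a')\le2\bar\delta(b,b')$.*

(b) *For $0<\varepsilon\le1\le R$, any ball of radius $R$ in $(\mathcal M,\delta)$ is covered by $CR^8\varepsilon^{-3}$ balls of radius $\varepsilon$, with $C$ absolute.*

We also use the following case of the chaining inequality [van der Vaart and Wellner (1996), Theorem 2.2.4]. Suppose a continuous process has $L^4$ increments at most $C\delta$, on a set of bounded diameter with covering numbers at most $C\varepsilon^{-3}$. Then its modulus of continuity at scale $\varepsilon$ has a finite $L^4$ bound, which depends only on these constants and tends to zero with $\varepsilon$.

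*Proof of Theorem 3.1.* Let $p_\Sigma$ be the density of $\mathcal N(0,\Sigma)$. Let $U\subset\mathcal M$ be a ball with center $\Sigma_*$ and small absolute radius $\varepsilon_0$, and choose coordinates $z$ in which $\Sigma_*=\mathrm{Id}$. For $\Sigma\in U$, write $\Sigma^{-1}=\mathrm{Id}+M$. By (3), we may assume $\|M\|\le1/20$, and $\|M-M'\|\le C\delta(\Sigma,\Sigma')$ on $U$.

The ratio $L_M=p_\Sigma/p_{\Sigma_*}$ satisfies

$$\mathbb E_*L_M^8=\det(\mathrm{Id}+M)^4\det(\mathrm{Id}+8M)^{-1/2}\le e^{C\|M\|^2}.$$

The derivative of $\log L_M$ in a direction $D$ is

$$\tfrac12\operatorname{tr}\big[\{(\mathrm{Id}+M)^{-1}-\mathrm{Id}\}D\big]-\tfrac12(z^{t}Dz-\operatorname{tr}D),\tag{7}$$

whose $L^8$ norm is at most $C\|D\|$. Integrating along the segment from $M$ to $M'$ and using Hölder's inequality gives $\|L_M-L_{M'}\|_4\le C\delta(\Sigma,\Sigma')$. By Lemma 3.2(b) and chaining, $L^*=\sup_UL_M$ has bounded fourth moment under $\Sigma_*$.

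Put $\rho=p_{\Sigma_*}/p_{\Sigma_\theta}$. If $\hat\Sigma\in U$, then $L^*\rho\ge1$. The Markov and Cauchy–Schwarz inequalities give

$$P_\theta(\hat\Sigma\in U)\le\mathbb E_\theta(L^*\rho)^{3/4}\le(\mathbb E_\theta\rho^{1/2})^{1/2}\{\mathbb E_*(L^*)^{3/2}\}^{1/2}\le Ce^{-\delta^2(\Sigma_*,\Sigma_\theta)/4}.$$

We may assume $R\ge1$. For each integer $k\ge0$, cover the shell $R+k\le\delta(\cdot,\Sigma_\theta)<R+k+1$ by $C(R+k+1)^8$ such balls. The total probability is at most

$$C\sum_{k\ge0}(R+k+1)^8e^{-(R+k-\varepsilon_0)^2/4}\le Ce^{-R^2/5}.$$

Finally, if $\alpha'$ lies between $\alpha$ and $\hat\alpha$, then $\delta(\hat\Sigma,\Sigma_\theta)\ge\bar\delta(\alpha,\alpha')/2$ by Lemma 3.2(a). ∎

**Corollary 3.3.** *On nested trees of any height, $(\hat\gamma,\hat\alpha)$ is consistent if and only if $(\gamma,\alpha)$ is microergodic.*

*Proof.* Only sufficiency needs proof. By Lemma 2.1(b), $\bar\delta_n(\alpha,\alpha')\to\infty$ for every positive $\alpha'\ne\alpha$. The rest of the argument uses only this fact and $n\to\infty$.

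Theorem 3.1 gives $\hat\alpha\to\alpha$ in probability. Together with Lemma B.1, it also gives

$$\sum_v\psi\Big(\log\frac{f_{T_v}(\hat\gamma,\hat\alpha)}{f_{T_v}(\gamma,\alpha)}\Big)\le2\delta^2(\hat\Sigma,\Sigma_\theta)=O_p(1).$$

So the smallest of these $N$ terms tends to zero in probability. Each logarithm is within $|\log(\hat\alpha/\alpha)|$ of $\log(\hat\gamma/\gamma)$. Hence $\hat\gamma\to\gamma$. ∎

### 3.2. Asymptotic normality and optimal rates

The parameter $\xi=N^{-1}\log\det\Sigma_\theta$ is orthogonal to $\alpha$ for the Fisher information. Let $b_n=\partial\xi/\partial\alpha$ at fixed $\gamma$; formula (12) shows that $0<b_n\le1/\alpha$. Put

$$I_n=I_n(\alpha),\qquad\Lambda_n=1+\min(T,\log n),\qquad\omega_n^2=2/N+b_n^2/I_n,$$

where $T$ is the height of the tree with $n$ tips.

**Theorem 3.4.** *Consider any sequence of trees, nested or not, with $I_n/\Lambda_n^2\to\infty$. Then*

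$$(Z_1,Z_2)=\Big(\sqrt{N/2}\,(\hat\xi-\xi),\ \sqrt{I_n}\,(\hat\alpha-\alpha)\Big)\xrightarrow{d}\mathcal N(0,\mathrm{Id}_2),$$

*and*

$$\frac{\hat\gamma-\gamma}{\gamma}=\sqrt{\frac2N}\,Z_1-\frac{b_n}{\sqrt{I_n}}\,Z_2+o_p(\omega_n).$$

*In particular, $(\hat\gamma-\gamma)/(\gamma\omega_n)\xrightarrow{d}\mathcal N(0,1)$.*

Theorem 3.1 confines the global maximizer to a neighborhood on which the log-likelihood is asymptotically quadratic. The details are in Appendix B.3.

**Corollary 3.5.**

(a) *Under (C), if $(\gamma,\alpha)$ is microergodic, then REML is consistent and asymptotically normal as in Theorem 3.4.*

(b) *On every tree of height at most $T^*$,*

$$P_\theta\{|\hat\alpha-\alpha|\ge x\}\le Ce^{-cx^2J}\qquad(0<x\le1),$$

*where $c>0$ depends only on $\alpha$ and $T^*$. Along any sequence of such trees with $J_n\to\infty$, no estimator of $\alpha$ has error $o_p(J_n^{-1/2})$ locally uniformly in $\theta$.*

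(c) *Suppose two fixed disjoint compact intervals of $(0,\infty)$ each contain at least $\beta n$ node ages, for some $\beta>0$. Then, whatever the heights, REML is $\sqrt n$-consistent and asymptotically normal.*

*Proof.* (a) Theorems 2.2 and 2.3 give $I_n\to\infty$, and $\Lambda_n$ is bounded.

(b) The inequality combines Theorems 2.2 and 3.1. For the lower bound, take $\alpha_n'=\alpha+J_n^{-1/2}$, the same $\mu$, and the scale that attains $\bar\delta_n$. Then $\delta_n$ is bounded, and $\gamma_n'\to\gamma$ as in Corollary 3.3. The proof of Lemma 2.1(a) bounds the Kullback–Leibler divergence between the two laws of the full data. No test can therefore separate them with vanishing error.

(c) The function $q(t)=\int_0^tse^{-2\alpha s}ds/F_\alpha(t)$ is strictly increasing. By (4) and Lemma B.1, $I_n\ge\min_b\sum_v(q(T_v)-b)^2\ge cn$ for some $c>0$. So Theorem 3.4 applies. ∎

Part (a) is the conjecture of Ho and Ané under their standing assumption. Part (c) covers the band assumption of Ané, Ho and Roch (2017), which they verify for the Yule process.

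### 3.3. Two counterexamples

**Proposition 3.6.** *Fix $\theta$.*

(a) *There is a nested sequence of unbounded height on which $(\gamma,\alpha)$ is microergodic, but $\hat\alpha$ has no nondegenerate normal limit under any centering and scaling. Along a subsequence, $I_n/\Lambda_n^2$ is bounded away from zero and a multiple of $\alpha-\hat\alpha$ converges in law to $\log\chi_1^2$.*

(b) *There is a sequence satisfying (C) on which $(\gamma,\alpha)$ is microergodic, but its ordinary ML estimator over the whole parameter space is inconsistent.*

In (a), one very old contrast carries almost all the information. In (b), maximizing over $\mu$ gives the model with independent tips an advantage of $\frac12\log n$, which outweighs the evidence against it. Both constructions are in Appendix B.3.

## 4. Discussion

For trees of bounded height, the single quantity $J$ decides whether the selection strength can be recovered and gives the order of the best possible error. It can be computed from the phylogeny before any trait is measured, so it may help in comparing sampling designs. REML attains this order without any prior bound on $\alpha$. Proposition 3.6(b) gives a reason to prefer it to ML on trees that are close to stars.

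For unbounded height, our criteria for microergodicity and consistency are exact, but the condition for normality in Theorem 3.4 is only shown to be sufficient. By Proposition 3.6(a), it cannot be weakened to $\liminf I_n/\Lambda_n^2>0$. We have not treated nonultrametric trees, measurement error or shifts in $\mu$.

## Appendix A. Trace inequalities on ultrametric trees

**Lemma A.1.** *Let $w$ be a weight, and extend $Q[w]^{-1}$ by zero on constant vectors. There are $c_{ij}\ge0$ such that*

$$Q[w]^{-1}=\sum_{i<j}c_{ij}(e_i-e_j)(e_i-e_j)^t.$$

*Consequently, the numbers $\pi_{ij}=2c_{ij}F_w(a_{ij})/N$ sum to one, and*

$$\frac1N\operatorname{tr}(Q[w]^{-1}Q[f])=\sum_{i<j}\pi_{ij}\frac{F_f(a_{ij})}{F_w(a_{ij})}.\tag{8}$$

*Proof.* Give each edge a resistance equal to the integral of $w$ over its ages. Then $Q[w](x)$ is the energy dissipated when currents $x\in H$ enter at the tips. Let $My$ be the currents that enter when the tips are held at potentials $y$. The matrix $M$ is symmetric, and its kernel consists of the constants. The energy identity reads $MQ[w]M=M$, so $M=Q[w]^{-1}$. By the maximum principle, its off-diagonal entries are nonpositive. This gives the first formula. Then (8) follows from (2), and the case $f=w$ shows that $\sum\pi_{ij}=1$. ∎

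The next lemma says that a certain joint law of two ages is left tail decreasing, in the terminology of Esary and Proschan (1972).

**Lemma A.2.** *Fix a reference weight and let $L_u=A_{\mathbf 1_{[0,u]}}$. For every bounded nondecreasing $h$, the function*

$$\phi_h(u)=\operatorname{tr}(A_hL_u)/\operatorname{tr}L_u$$

*is nondecreasing on $(0,T]$.*

*Proof.* Replacing each age $s$ by $F_w(s)$ gives another ultrametric tree, so we may take $w=1$. Put

$$m(u)=\operatorname{tr}L_u,\qquad k(a,u)=\operatorname{tr}(L_aL_u).$$

Both are positive for $a,u>0$. Almost everywhere, $h$ is a constant minus a positive mixture of indicators $\mathbf 1_{[0,a]}$. It therefore suffices to show that $k(a,u)/m(u)$ is nonincreasing in $u$ for each $a$.

By Lemma A.1, $m(u)=2\sum c_{ij}\min(u,a_{ij})$. Hence $m(u)/u$ is nonincreasing.

Next, $k(a,u)=\int_0^a\int_0^u\Gamma(s,s')\,ds'\,ds$, with the symmetric kernel

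$$\Gamma(s,s')=\operatorname{tr}(Q_0^{-1}E_sQ_0^{-1}E_{s'})=\sum_{B\text{ clade at age }s'}E_s(Q_0^{-1}\mathbf 1_B)\ge0.$$

By Lemma A.1, the vector $Q_0^{-1}\mathbf 1_B$ is nonnegative on $B$ and nonpositive off $B$. A clade at age $s\le s'$ lies inside $B$ or is disjoint from it. Up to age $s'$, merging clades thus adds sums of the same sign, which cannot decrease the sum of squares. Hence

$$\Gamma(s,s')\text{ is nondecreasing in }s\in[0,s'].\tag{9}$$

Fix $u$ and let $a$ vary in $(0,u]$. By (9),

$$\frac{m(a)-k(a,u)}a=\frac1a\int_0^a\int_u^T\Gamma(s,s')\,ds'\,ds$$

is nonnegative and nondecreasing. Since $m(a)/a$ is nonincreasing,

$$k(a,u)/a\quad\text{and}\quad k(a,u)/m(a)\quad\text{are nonincreasing in }a\in(0,u].\tag{10}$$

By symmetry of $k$, the second assertion proves the claim on the range $u\le a$.

For the range $u\ge a$, take $u$ different from every node age. By (9), $\partial_2k(a,u)/a=a^{-1}\int_0^a\Gamma(s,u)\,ds$ is nondecreasing in $a\le u$. Using the first assertion of (10), then symmetry, then the second assertion, we obtain

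$$\frac{\partial_2k(a,u)}{k(a,u)}\le\frac{\partial_2k(u,u)}{k(u,u)}=\frac{\partial_1k(u,u)}{k(u,u)}\le\frac{m'(u)}{m(u)}.$$

The functions $k(a,\cdot)$ and $m$ are continuous and piecewise linear, so the claim follows. ∎

**Lemma A.3.**

(a) *Fix a reference weight. If $g$ is bounded and monotone, and $|h(s)-h(s')|\le|g(s)-g(s')|$ for all $s,s'$, then $\|\tilde A_h\|\le\|\tilde A_g\|$.*

(b) *Let $w_0,w_1$ be weights with $w_1/w_0$ nonincreasing. For every bounded nonincreasing $h$,*

$$\frac{\operatorname{tr}(Q[w_0]^{-1}Q[hw_1])}{\operatorname{tr}(Q[w_0]^{-1}Q[w_1])}\ge\frac1N\operatorname{tr}(Q[w_1]^{-1}Q[hw_1]).$$

*Proof.* (a) For nondecreasing $h_1$, the inequality $\phi_{h_1}(u)\le\phi_{h_1}(T)$ says that $\operatorname{tr}(\tilde A_{h_1}L_u)\le0$. Taking mixtures gives $\operatorname{tr}(\tilde A_{h_1}\tilde A_{h_2})\ge0$ for every nondecreasing $h_2$. We may assume that $g$ is nondecreasing. Now take $h_1=g-h$ and $h_2=g+h$.

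(b) Both sides are linear in $h$ and agree on constants, so we may take $h=\mathbf 1_{[0,a]}$. Let $g=\log(w_0/w_1)$, which is nondecreasing. For $\tau\in[0,1]$, use the reference weight $w=w_1e^{\tau g}$ and put $p=w_1/w$. The two sides of the inequality are the values at $\tau=1$ and $\tau=0$ of $\operatorname{tr}A_{hp}/\operatorname{tr}A_p$. The logarithmic derivative of this ratio in $\tau$ is

$$\frac{\operatorname{tr}(A_gA_p)}{\operatorname{tr}A_p}-c,\qquad\text{where }c=\frac{\operatorname{tr}(A_gA_{hp})}{\operatorname{tr}A_{hp}}.$$

Since $p$ is positive and nonincreasing, there is a positive measure $\nu$ on $(0,T]$ with $A_p=\int L_u\,\nu(du)$ and $A_{hp}=\int L_{u\wedge a}\,\nu(du)$. So $c$ is an average of values $\phi_g(u\wedge a)$, and $c\le\phi_g(a)$ by Lemma A.2. Because $\phi_g$ and $\operatorname{tr}L_u$ are nondecreasing,

$$(\phi_g(u)-c)\operatorname{tr}L_u\ge(\phi_g(u\wedge a)-c)\operatorname{tr}L_{u\wedge a}.$$

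The right side has $\nu$-integral zero. Hence $\operatorname{tr}(A_gA_p)\ge c\operatorname{tr}A_p$, and the derivative is nonnegative. ∎

## Appendix B. Supporting lemmas and technical proofs

### B.1. Eigenvalues and independent contrasts

Call a continuous function $\varphi\ge0$ a *valley function* if it is nonincreasing to the left of one of its zeros and nondecreasing to the right. We use three standard facts about relative eigenvalues $\lambda_j$.

- **(F1)** For a valley function $\varphi$, restricting both forms to a subspace of codimension $k$ does not increase $\sum_j\varphi(\lambda_j)$. It lowers this sum by at most $2k\max_j\varphi(\lambda_j)$. This follows from interlacing.
- **(F2)** If $-X\le Z\le X$, then $\|Z\|_Q\le\|X\|_Q$. In coordinates where $Q=\mathrm{Id}$, this is $\operatorname{tr}\{(X-Z)(X+Z)\}\ge0$.
- **(F3)** If $0<Q\le Q'$, then $\|X\|_{Q'}\le\|X\|_Q$.

The next lemma is a spectral version of Lemmas B.1 and B.2 of Ho and Ané (2013).

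**Lemma B.1.** *Let $w\ge0$ satisfy $F_w(T_{\min})>0$, and suppose $q=F_f/F_w$ is monotone on $[T_{\min},T]$. The eigenvalues $\lambda_j$ of $Q[f]$ relative to $Q[w]$ satisfy, for every valley function $\varphi$,*

$$\sum_j\varphi(\lambda_j)\ge\frac12\sum_v\varphi(q(T_v)).$$

*Proof.* Among any $m$ tips, choose $\lfloor m/2\rfloor$ disjoint pairs of least total distance. No two of their paths share a segment of positive length, since an exchange of partners would shorten them. The corresponding contrasts $e_i-e_j$ are therefore orthogonal for both forms. Their Rayleigh quotients are $q(a_{ij})$.

Suppose a half-line contains $k$ of the values $q(T_v)$. For some $u$, the nodes concerned are those with $T_v\le u$ or those with $T_v>u$. In the first case, pair tips within each clade $B$ at age $u$; such a clade contains $|B|-1$ of the nodes. In the second case, select one tip from each of the $k+1$ clades at age $u$, and pair those. Either way we obtain at least $k/2$ orthogonal contrasts with quotients in the half-line. By the min–max principle, the half-line contains at least $k/2$ eigenvalues.

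For $y>0$, the set $\{\varphi>y\}$ consists of at most two disjoint half-lines. Integrating the counts over $y$ finishes the proof. ∎

### B.2. Technical proofs for Section 2

*Proof of Lemma 2.1.* Let $\Omega=\gamma V_\alpha$ and $\Omega'=\gamma'V_{\alpha'}$ have relative eigenvalues $\lambda_j$ on $\mathbb R^n$. The two laws are equivalent if the sum of the two Kullback–Leibler divergences,

$$\tfrac12\sum_j(\lambda_j+\lambda_j^{-1}-2)+\tfrac12(\mu-\mu')^2\,\mathbf 1^t(\Omega^{-1}+\Omega'^{-1})\mathbf 1,\tag{11}$$

is bounded in $n$. Otherwise they are orthogonal [Ibragimov and Rozanov (1978), Chapter III]. By (3) and (F1), unbounded $\delta_n$ implies orthogonality. Suppose now that $\delta_n$ is bounded.

Under (C), every $x\in\mathbb R^n$ satisfies

$$x^t\Omega x=\sigma^2\int_0^{T^*}e^{-2\alpha s}E_s(x)\,ds+\gamma e^{-2\alpha T^*}(\mathbf 1^tx)^2.$$

So the $\lambda_j$ stay in a compact subset of $(0,\infty)$, and $\mathbf 1^t\Omega^{-1}\mathbf 1\le e^{2\alpha T^*}/\gamma$, with a similar bound for $\Omega'$. Since $H$ has codimension one, (F1) shows that (11) is bounded.

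Now let the height be unbounded and $\mu=\mu'$. The same criterion shows that the laws of the contrasts are equivalent. Choose tips $i_1,i_2,\dots$ with $d_{i_ki_l}\ge\max(k,l)$ for $k\ne l$. Their covariance matrix has bounded row sums, so the average $\bar Y_m$ over the first $m$ of them has variance $O(1/m)$. Under both laws, $Y_i=\mu+\lim_m(Y_i-\bar Y_{m^2})$ almost surely. The full process is thus the same function of the contrasts under both laws, which proves (a).

For (b), monotonicity follows from (F1). The sets $\{c>0:\delta_n(Q_\alpha,cQ_{\alpha'})\le R\}$ are compact and decreasing in $n$. If all are nonempty they have a common point, and (a) applies. The converse also follows from (a). ∎

*Proof that $I(0)\asymp J$.* All constants here are absolute. Take $w=1$, $t\ge0$ and $h(s)=s-t/2$. The minimum in (4) is attained at some $b\ge0$, so it suffices to show $\|A_h\|^2\asymp J(t)$.

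Put $S=\sum_v(T_v-t)^2$. Since $F_h(s)/s=(s-t)/2$, Lemma B.1 gives

$$\|A_h\|^2\ge S/8.$$

Write $h=h_1+h_2$, with $h_1=\min(s,t)-t/2$ and $h_2=(s-t)_+$. Let $T_{(j)}$ be the $j$th largest node age. The contrasts that sum to zero on every clade at age $T_{(j)}$ form a subspace of codimension at most $j-1$. On it, $E_s=0$ for $s\ge T_{(j)}$. So the $j$th largest eigenvalue of $A_{h_2}\ge0$ is at most $(T_{(j)}-t)_+$, and

$$\|A_{h_2}\|^2\le S.$$

This settles the case $t=0$. Assume from now on that $t>0$.

Let $p_i$ be the length of the edge ending at tip $i$, so that $\sum_i(p_i-t)^2\le2S$. Separate these edges from the internal ones:

$$Q[f](x)=\sum_iF_f(p_i)x_i^2+W[f](x),\qquad W=W[1].$$

Let $\rho_j$ be the eigenvalues of $W$, and put $\Phi=\sum_j\min(\rho_j,t)^2$. We have $\|Q_0-t\,\mathrm{Id}-W\|^2\le2S$. The Hoffman–Wielandt inequality therefore gives $J(t)\asymp S+\Phi$.

Let $H'$ consist of the contrasts supported on tips with $|p_i-t|\le t/4$. Its codimension is at most $32S/t^2$. A prime denotes a quantity computed on $H'$. On this subspace $Q_0\asymp t\,\mathrm{Id}+W$, so (F3) gives $(t\|W\|'_{Q_0})^2\asymp\Phi'$. The eigenvalues of $W$ relative to $Q_0$ lie in $[0,1]$. By (F1), restriction to $H'$ thus changes both $\Phi$ and $t^2\|W\|^2_{Q_0}$ by at most $CS$. Hence

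$$J(t)\asymp S+t^2\|W\|_{Q_0}^2\asymp S+(t\|W\|'_{Q_0})^2.$$

For $f=h$ and for $f=h_1$, we have $|F_f(p)|/p\le|p-t|/2$. Also $Q_0(x)\ge\sum_ip_ix_i^2$. In both cases, the diagonal part of $Q[f]$ has norm at most $\sqrt{S/2}$ relative to $Q_0$. Since $|h_1|\le t/2$, fact (F2) gives the upper bound

$$\|A_h\|\le\sqrt S+\sqrt{S/2}+\tfrac t2\|W\|_{Q_0}\le C\sqrt{J(t)}.$$

For $x\in H'$, internal edges contribute only at ages $s\ge3t/4$, where $h\ge t/4$. So $0\le\frac t4W\le W[h]$ on $H'$, and

$$\tfrac t4\|W\|'_{Q_0}\le\|A_h\|+\sqrt{S/2}.$$

Together with $S\le8\|A_h\|^2$, this gives $J(t)\le C\|A_h\|^2$. ∎

*Proof of Lemma 2.4.* The case $t=0$ is immediate, so let $t>0$. Write $H_B$ for the finitely supported contrasts on a set $B$ of tips.

For finite $B$, the form $Q_0-t\,\mathrm{Id}$ on $H_B$ is represented by the matrix $(-d_{ij}/2-t\mathbf 1_{i=j})$. The symmetric matrices representing the zero form on $H_B$ are those with entries $(r_i+r_j)/2$. Hence $\|(Q_0-t\,\mathrm{Id})|_{H_B}\|^2$ is the minimum over $(r_i)$ of the sum in (6). By a diagonal argument and Fatou's lemma, an infinite set is a near-star exactly when these norms are bounded over its finite subsets.

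Assume (D$_t$). Apply Lemma B.1 within each clade $B$, with $f=1$ and $w=\mathbf 1_{[0,T_{\min})}/T_{\min}$, so that $Q[w]=\mathrm{Id}$. This bounds $\sum(T_v-t)^2$ over the nodes in $B$, and only finitely many other nodes exist. The spaces $H_B$ are mutually orthogonal for both $Q_0$ and $\mathrm{Id}$, and their sum has bounded codimension. By (F1), the second sum in (5) is bounded too.

Conversely, assume that $J_n(t)$ is bounded. This has three consequences:

- For every $\varepsilon>0$, there are finitely many clades at age $t+\varepsilon$.
- For every $\varepsilon\in(0,t)$, all but finitely many tips are singleton clades at age $t-\varepsilon$.
- For some $m$ and all $n$, at most $m$ eigenvalues $\kappa_j$ exceed $2t$.

Call $B$ *tame* if $Q_0(x)/|x|^2$ is bounded on $H_B\setminus\{0\}$. A tame set is a near-star. Indeed, its eigenvalues satisfy $|\kappa-t|\le C\min(|\kappa-t|,t)$, and (F1) applies. It remains to find an age $t+\varepsilon$ at which all clades are tame.

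Suppose there is none. A set that is not tame remains so after one tip is deleted. To see this, move the coordinate of that tip to another tip. This multiplies $|x|$ by at most $2$ and changes $Q_0(x)^{1/2}$ by at most $\sqrt{2T^*}|x|$.

Fix $\eta>0$. We construct contrasts $x^1,\dots,x^{m+1}$ with disjoint supports, $Q_0(x^k)=1$ and $|x^k|\le\eta$. Given the first $k-1$, choose $\varepsilon\in(0,t)$ with

$$\int_{t-\varepsilon}^{t+\varepsilon}E_s(x^l)\,ds\le\eta^2\qquad(l<k).$$

Choose $x^k$ within a clade at age $t+\varepsilon$ that is not tame, using only new tips that are singletons at age $t-\varepsilon$. The bilinear form $E_s(x^k,x^l)$ then vanishes unless $|s-t|<\varepsilon$. By Cauchy–Schwarz, $|Q_0(x^k,x^l)|\le\eta$.

On the span of these $m+1$ contrasts, $Q_0(x)\ge(1-m\eta)\eta^{-2}|x|^2$. For small $\eta$, this produces $m+1$ eigenvalues above $2t$, a contradiction. ∎

*Proof of Theorem 2.5.* On the widely separated tips used in the proof of Lemma 2.1, the sample mean and variance are consistent for $\mu$ and $\gamma$. We may thus assume $\mu=\mu'$, $\gamma=\gamma'=1$ and $\alpha<\alpha'$. Write $V=V_\alpha$ and $V'=V_{\alpha'}$. On $\mathbb R^n$,

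$$x^tVx=\int_0^\infty2\alpha e^{-2\alpha s}E_s(x)\,ds.$$

If the series in the theorem converges, then $\inf_{i\ne j}d_{ij}>0$. So $V$ and $V'$ are bounded below by a fixed positive multiple of $\mathrm{Id}$. Also $\|V-V'\|$ is bounded. Hence (11) is bounded.

Conversely, suppose (11) is bounded. Then $V\le C_0V'$ for some $C_0$, and $\|V-V'\|_V$ is bounded. Apply Lemma B.1 with $q(s)=(1-e^{-2\alpha's})/(1-e^{-2\alpha s})$, which is decreasing and exceeds $1$. It gives $\sum_v\log^2q(T_v)<\infty$, so only finitely many nodes lie below any given age.

Choose $u>0$ with $\alpha'e^{-2\alpha's}\le\alpha e^{-2\alpha s}/(2C_0)$ for $s\ge u$. Discard the finitely many tips that are not singletons at age $u$. On the remaining tips,

$$V\le C_0V'\le C_0\,\mathrm{Id}+V/2,$$

so $V\le2C_0\,\mathrm{Id}$. By (F1) and (F3), $\sum(e^{-\alpha d_{ij}}-e^{-\alpha'd_{ij}})^2$ converges over these tips. Their distances exceed $2u$, so $\sum_{i\ne j}e^{-2\alpha d_{ij}}$ converges over them. By the triangle inequality, the row of a discarded tip is at most a constant times the row of a fixed retained tip. The full series therefore converges. ∎

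### B.3. Technical proofs for Section 3

*Proof of Lemma 3.2.* Statements at $\alpha=\infty$ follow by continuity.

(a) Fix $b$ and let $\alpha>b$. As a function of $\log c$, $\delta^2(Q_b,cQ_\alpha)$ has positive second derivative and tends to infinity in both directions. Its minimizer is therefore smooth in $\alpha$.

At the minimizer, put $w=ce^{-2\alpha s}$ and $w_+=w+e^{-2bs}$. The derivative of $\delta^2(Q_b,Q[w])$ in the direction $hw$ is

$$\operatorname{tr}(Q[w_+]^{-1}Q[hw])-\tfrac12\operatorname{tr}(Q[w]^{-1}Q[hw]).$$

It vanishes for $h=1$, so $\operatorname{tr}(Q[w_+]^{-1}Q[w])=N/2$. Since $w/w_+$ is decreasing, Lemma A.3(b) shows that the derivative is nonnegative for $h=-2s$. Thus $\bar\delta(b,\alpha)$ is nondecreasing in $\alpha\ge b$, and

$$\bar\delta(a,a')\le\bar\delta(b,a)+\bar\delta(b,a')\le2\bar\delta(b,b').$$

(b) *A superadditive divergence.* For $a\le a'$, let $\lambda_j=e^{x_j}$ be the eigenvalues of $Q_{a'}$ relative to $Q_a$. Write $\bar\lambda$ and $\bar x$ for the averages of the $\lambda_j$ and the $x_j$, and put

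$$K(a,a')=\min_{c>0}\sum_j\{c\lambda_j-1-\log(c\lambda_j)\}=N(\log\bar\lambda-\bar x).$$

Since $\psi(x)\le(e^x-1-x)/2$, we have $\bar\delta^2\le K/2$. For $a\le a'\le a''$, Lemma A.3(b) says that $\bar\lambda(a,a'')\ge\bar\lambda(a,a')\bar\lambda(a',a'')$. The quantity $\bar x$ is additive, being a normalized log-determinant. Therefore

$$K(a,a'')\ge K(a,a')+K(a',a'').$$

*Comparison on short intervals.* The function $q=F_{a'}/F_a$ is nonincreasing, and $q(T_{\min})$ and $q(T)$ are Rayleigh quotients. Moreover, $\lambda_{\max}=q(T_{\min})$. This is because $E_s=\mathrm{Id}$ for $s<T_{\min}$, while $e^{-2(a'-a)s}\le q(T_{\min})$ for $s\ge T_{\min}$. By (8), $\bar\lambda\ge q(T)$.

Define the continuous nondecreasing function $r(\alpha)=\log\{F_\alpha(T_{\min})/F_\alpha(T)\}$. The preceding remarks give

$$\log(\lambda_{\max}/\bar\lambda)\le r(a')-r(a)\le\max_jx_j-\min_jx_j.$$

The convex function $\tau\mapsto\log(N^{-1}\sum_je^{\tau(x_j-\bar x)})$ vanishes at $0$. Its value at $1$ is thus at most its derivative there, which yields

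$$K(a,a')\le\frac1{\bar\lambda}\sum_j(e^{x_j}-e^{\bar x})(x_j-\bar x)\le e^{r(a')-r(a)}\sum_j(x_j-\bar x)^2.$$

*Counting.* The values of $\alpha$ in a closed ball of radius $R$ span an interval whose endpoints are within $\bar\delta$-distance $2R$. By (a), this interval has diameter at most $4R$. By (3), $\sum_j(x_j-\bar x)^2\le CR^4$ for any two of its points.

It follows that $r$ increases by at most $CR^2$ over the interval. Split it into $CR^2$ blocks on which $r$ increases by at most $1$. Across each block, $K\le CR^4$. Cut each block again whenever $K$, measured from the previous cut, reaches $\varepsilon^2$. By superadditivity, there are at most $CR^6\varepsilon^{-2}$ pieces in all.

Every point of the ball is now within $\varepsilon/\sqrt2$ of some $cQ_a$, with $a$ the left endpoint of a piece. For fixed $a$, the matrices so used are within $2R+2$ of each other. By (3), their values of $\sqrt N\log c$ lie in an interval of length $CR^2$. Also $\delta(cQ_a,c'Q_a)\le\sqrt N|\log(c/c')|$. So $CR^2/\varepsilon$ values of $c$ per piece suffice. ∎

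*Proof of Theorem 3.4.* Use the reference weight $e^{-2\alpha s}$ and coordinates in which $\Sigma_\theta=\mathrm{Id}$. The contrasts then form a standard normal vector $z$. Constants may depend on $\alpha$.

*Truncation.* Let $\tau=\min\{T,1+(2/\alpha)\log n\}\le C\Lambda_n$. By Cauchy–Schwarz, $E_s\le nE_{s'}$ for $s'\le s$. Hence $E_s\le ne^{2\alpha}Q_\alpha$ for $s\ge1$. Any $h$ on $[0,T]$ with $|h(s)|\le e^{\alpha s}\mathbf 1_{s>\tau}$ therefore has operator norm $\|A_h\|_{\rm op}\le C/n$. In particular, $\|A_s\|_{\rm op}\le C\Lambda_n$.

*Local expansion.* For $\zeta\in\mathbb R^2$, let $\Sigma(\zeta)$ have parameters $\xi+\zeta_1\sqrt{2/N}$ and $\alpha+\eta$, where $\eta=\zeta_2/\sqrt{I_n}$. The estimates below are uniform for bounded $\zeta$, and $\eta\Lambda_n\to0$.

Write

$$A_{\exp(-2\eta s)}=\mathrm{Id}+X,\qquad X=-2\eta A_s+A_g,\qquad g(s)=e^{-2\eta s}-1+2\eta s.$$

The function $g(s\wedge\tau)$ is bounded by $C\eta^2\tau^2$ and has Lipschitz constant at most $C\eta^2\tau$. The rest of $g$ is bounded by $C\eta^2e^{\alpha s}\mathbf 1_{s>\tau}$. Hence $\|X\|_{\rm op}\to0$, and Lemma A.3(a) gives

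$$\|\tilde A_g\|\le C\eta^2\tau\sqrt{I_n}+C\eta^2n^{-1/2}\to0.$$

Set $G_1=\sqrt{2/N}\,\mathrm{Id}$ and $G_2=-2\tilde A_s/\sqrt{I_n}$. These matrices are orthogonal, each has squared Frobenius norm $2$, and their operator norms tend to zero.

We can now write $\mathrm{Id}+X=(1+\operatorname{tr}X/N)(\mathrm{Id}+X')$, where $X'$ is traceless and $\|X'-\zeta_2G_2\|\to0$. In particular, $\log\det(\mathrm{Id}+X')=O(1)$. Normalizing the determinant gives

$$\Sigma(\zeta)=\big\{1+\zeta_1\sqrt{2/N}+O(1/N)\big\}(\mathrm{Id}+X')=\mathrm{Id}+\zeta_1G_1+\zeta_2G_2+o(1)$$

in Frobenius norm. Expanding the Gaussian log-density to second order yields, for each fixed $\zeta$,

$$\ell(\Sigma(\zeta))-\ell(\mathrm{Id})=\zeta^t\Delta-\tfrac12|\zeta|^2+o_p(1),\qquad\Delta_k=\tfrac12(z^tG_kz-\operatorname{tr}G_k).$$

Lyapunov's theorem, applied to linear combinations, gives $\Delta\xrightarrow{d}\mathcal N(0,\mathrm{Id}_2)$.

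The expansion is uniform on compact sets. Indeed, (7) bounds the $L^4$ increments of $\ell$ there by $C\delta$. Lemma 3.2(b) and chaining give equicontinuity in probability, uniformly in $n$. Finally, $\delta(\Sigma(\zeta),\Sigma(\zeta'))\le C|\zeta-\zeta'|+o(1)$.

*Localization.* We have $\delta^2(\Sigma(\zeta),\mathrm{Id})\to|\zeta|^2/4$. The left side is convex in $\zeta_1$, so its minimum over $\zeta_1$ converges as well: $\bar\delta^2(\alpha,\alpha+\eta)\to\zeta_2^2/4$. Theorem 3.1 now gives $Z_2=O_p(1)$. By Jensen's inequality,

$$N\psi(\hat\xi-\xi)\le\delta^2(\hat\Sigma,\mathrm{Id})=O_p(1),$$

so $Z_1=O_p(1)$. The uniform expansion then implies $(Z_1,Z_2)=\Delta+o_p(1)$.

*The estimator of $\gamma$.* On $H$, $V_\alpha=Q[2\alpha e^{-2\alpha s}]$. By (8),

$$b_n=\sum_{i<j}\pi_{ij}\frac{2a_{ij}}{e^{2\alpha a_{ij}}-1}.\tag{12}$$

Take $\eta=\hat\alpha-\alpha$. Since $\log\det(\mathrm{Id}+X')=O_p(1)$, formula (8) also gives

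$$\hat\xi-\xi=\log\frac{\hat\gamma}\gamma+\log\Big(1+\sum_{i<j}\pi_{ij}\frac{1-e^{-2\eta a_{ij}}}{e^{2\alpha a_{ij}}-1}\Big)+O_p(1/N).$$

Terms with $a_{ij}>\tau$ contribute $O_p(1/N)$ to this sum and to (12). For the other terms, $1-e^{-2\eta a_{ij}}=2\eta a_{ij}(1+o_p(1))$ uniformly. Therefore

$$\log(\hat\gamma/\gamma)=\hat\xi-\xi-b_n\eta\,(1+o_p(1))+O_p(1/N).$$

Since $\omega_n\to0$ and $1/N=o(\omega_n)$, the stated expansion follows. ∎

*Proof of Proposition 3.6(a).* Start from any finite tree and a number $s$ larger than its height. Add two stars of height $s$, each with $m=\lceil e^{s^2}\rceil$ tips, and join the three trees at age $s+1$. We study the limit $s\to\infty$ with the original tree fixed.

Let $\bar Y_1$ and $\bar Y_2$ be the averages over the two stars. The contrasts split into three independent groups:

- There are $2m-2$ independent contrasts within the stars, each of variance $\nu=\gamma(1-e^{-2\alpha s})$. Let $S^2$ be their mean square.
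- The contrast $X=\sqrt{m/2}\,(\bar Y_1-\bar Y_2)$ has variance $\lambda=\nu+m\gamma e^{-2\alpha s}(1-e^{-2\alpha})$.
- The original tip values minus $(\bar Y_1+\bar Y_2)/2$ form a vector of fixed dimension. Its covariance tends to $\gamma V_\alpha$, locally uniformly in $(\gamma,\alpha)$. Let $\ell_0$ be its log-likelihood.

Up to a constant,

$$\ell=-(m-1)(\log\nu+S^2/\nu)-\tfrac12(\log\lambda+X^2/\lambda)+\ell_0.$$

Locally uniformly, $\log(\lambda/\nu)=s^2-2\alpha s+O(1)$. Hence $\bar\delta(\alpha,\alpha')\to\infty$ for positive $\alpha'\ne\alpha$, and the proof of Corollary 3.3 shows that REML is consistent.

By the intermediate value theorem, the equations $\nu=S^2$ and $\lambda=X^2$ have, with probability tending to one, a solution that is also consistent. This solution maximizes the first two terms of $\ell$. The values of $\ell_0$ at two consistent estimators differ by $o_p(1)$. So the REML value $\hat\lambda$ satisfies $\hat\lambda/X^2\to1$ in probability, and

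$$2s(\alpha-\hat\alpha)=\log(\hat\lambda/\lambda)+o_p(1)\xrightarrow{d}\log\chi_1^2.$$

Also $\partial_\alpha\log(\lambda/\nu)=-2s+O(1)$. Two eigenvalues of the operator in (4) thus differ by $s+O(1)$. Hence $I_n\ge s^2/2$ for large $s$, while $\Lambda_n\le s+2$.

Iterate the construction. At step $k$, choose $s_k\ge k$ so large that the law of $2s_k(\alpha-\hat\alpha)$ is within $1/k$ of its limit in the Lévy metric. The resulting trees are nested. For every $\beta>0$, the stars contribute terms $m(m-1)e^{-2\beta s_k}\to\infty$ to the series of Theorem 2.5, so $(\gamma,\alpha)$ is microergodic. The convergence of types theorem rules out a nondegenerate normal limit. ∎

*Proof of Proposition 3.6(b).* Attach $n-2k_n$ single tips and $k_n$ cherries of age $1/2$ to a root of age $1$. Do so in a nested way, with $k_n\to\infty$ and $k_n=o(\log n)$. The node ages have two limit points, so $(\gamma,\alpha)$ is microergodic.

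After maximization over $\mu$, the full log-likelihood at $(\gamma',\alpha')$ equals, up to a constant,

$$\ell(\gamma',\alpha')+\tfrac12\log(\mathbf 1^tV_{\alpha'}^{-1}\mathbf 1/\gamma').$$

We have $\mathbf 1^tV_{\alpha'}^{-1}\mathbf 1\le e^{2\alpha'}$, and the proof of Theorem 3.4 gives $\sup\ell=\ell(\gamma,\alpha)+O_p(1)$. On a compact neighborhood of the true parameter, the displayed expression is therefore at most $\ell(\gamma,\alpha)+O_p(1)$.

Now take $\gamma'=\gamma(1-e^{-2\alpha})$ and let $\alpha'\to\infty$. The covariance of the contrasts tends to $\gamma'\mathrm{Id}$. This differs from $\Sigma_\theta$ by a form of rank at most $2k_n$, and the relative eigenvalues stay in a compact subset of $(0,\infty)$. The displayed expression thus tends to

$$\ell(\gamma,\alpha)+\tfrac12\log n+O_p(k_n).$$

With probability tending to one, no point of the neighborhood maximizes the full likelihood. ∎
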